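\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemm}[coro]{Lemma}
\newtheorem{prop}[coro]{Proposition}
\newtheorem{rema}[coro]{Remark}
\newtheorem{defi}[coro]{Definition}

\newcommand{\Diff}{\mathrm{Diff}^1}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Super exponential divergence of periodic points\\ by closing a homoclinic arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Li and Shinohara proved that, on some three dimensional manifold, there is a $C^1$-open set of diffeomorphisms with a dense subset on which $\#\Per_n(f)/r^n\to\infty$ for every $r>1$. We give a short proof which works on every closed manifold of dimension at least three. If the stable and unstable manifolds of a fixed point share an arc, then one explicit perturbation closes a different piece of this arc for each large period. The same elementary perturbation lemma also gives a short proof of their criterion in terms of heterodimensional cycles.
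\end{abstract}

{\footnotesize 2020 \emph{Mathematics Subject Classification}: 37C20, 37C25, 37C29, 37D30}

\section{Introduction}

\subsection{Backgrounds}

Let $M$ be a closed manifold and let $\Diff(M)$ be the space of its $C^1$ diffeomorphisms with the $C^1$ topology. We write $\Per_n(f)$ for the set of points of least period $n$ of $f$.

By a theorem of Artin and Mazur \cite{AM}, a dense set of maps has at most exponentially many isolated periodic points. Generic maps can behave quite differently. Building on work of Gonchenko, Shilnikov and Turaev \cite{GST}, Kaloshin \cite{Ka} obtained arbitrarily fast growth generically in Newhouse domains. Bonatti, D\'iaz and Fisher \cite{BDF} obtained fast growth in $C^1$-generic homoclinic classes containing saddles of different indices. These results concern a subsequence of the periods.

Li and Shinohara \cite{LS} asked for fast growth along all periods. They call $f$ \emph{super exponentially divergent} if
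\[
\lim_{n\to\infty}\frac{\#\Per_n(f)}{r^n}=+\infty\qquad\text{for every } r>1 .
\]
Their main theorem \cite[Theorem 1]{LS} says that such diffeomorphisms are dense in a non-empty open subset of $\Diff(M)$, for some three dimensional $M$. Their proof starts from a robustly transitive partially hyperbolic diffeomorphism. A theorem on the minimality of strong foliations \cite{BDU} and the connecting lemma \cite{Ha} produce a heterodimensional cycle. This cycle is deformed into an affine model preserving five foliations, whose periodic orbits are computed and then perturbed twice. Our purpose is to give a simpler proof.

\subsection{Results}

By a \emph{curve} we mean a $C^1$ map from an interval with nowhere vanishing derivative. An \emph{arc} is the image of an injective curve. Put
\[
\mathcal D=\{g\in\Diff(M)\mid \Per_n(g)\text{ contains an arc for every sufficiently large }n\}.
\]
Every element of $\mathcal D$ is super exponentially divergent, so the following contains \cite[Theorem 1]{LS}.

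\begin{theo}\label{t:main}
For every closed manifold $M$ of dimension at least three, there is a non-empty open set $\mathcal O\subset\Diff(M)$ such that $\mathcal D\cap\mathcal O$ is dense in $\mathcal O$.
\end{theo}

The conclusion does not depend on counting non-isolated points. Given any sequence $(a_n)$, the arcs can be traded for $a_n$ hyperbolic points of period $n$, for all large $n$ at once (Remark~\ref{r:hyp}). This applies to all the results below.

Here is the idea. Suppose that the stable and unstable manifolds of a fixed point share an arc, and that $f$ is linear near this point. For each large $n$ one can write down a curve near the arc which returns to itself after $n$ iterates, up to an exponentially small error. We correct the error for period $n$ at distance about $1/n$ along the arc. These places are only polynomially close to each other, so all the corrections can be made together. Apart from textbook facts on hyperbolic sets, the proof needs only a bump function.

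The open set in Theorem~\ref{t:main} comes from homoclinic tangencies, whereas those of \cite{LS} are partially hyperbolic. To recover the latter too, we give an independent short proof of the criterion \cite[Theorem 3]{LS}. Its hypotheses (T1) and (T2) are written here as inequalities between eigenvalues.

\begin{theo}\label{t:cycle}
Let $\dim M=3$. Suppose that $f\in\Diff(M)$ has fixed points $P_1,P_2$ whose eigenvalues $s_i,c_i,u_i$ are real and satisfy
\begin{equation}\label{e:eig}
|s_1|<1<c_1<|u_1|,\qquad |s_2|<c_2<1<|u_2|.
\end{equation}
Let $W^{ss}(P_2)$ be the strong stable manifold associated to $s_2$. If
\[
W^u(P_1)\cap W^{ss}(P_2)\neq\emptyset\quad\text{and}\quad W^u(P_2)\cap W^s(P_1)\neq\emptyset,
\]
then $f\in\overline{\mathcal D}$.
\end{theo}

Theorems 2 and 4 of \cite{LS} follow from it as in that paper (Corollary~\ref{c:ph}).

Several ingredients come from earlier work. The robust tangency built from a Plykin attractor is Asaoka's \cite{As}, in the tradition of \cite{AS,Si}; we include the construction because we need it for a fixed point. Flattening a tangency into an arc is a familiar $C^1$ device, see for instance \cite{DN}. Degenerate tangencies are turned into curves of periodic points, one period at a time, in \cite{GST,Ka}. Infinitely many perturbations with disjoint supports are used in \cite{CV} and \cite{LS}. What we add is the simultaneous closing of Section~\ref{s:close}. For Theorem~\ref{t:cycle} we keep the plan of \cite{BDF,LS}, which is to find periodic orbits with a weak eigenvalue. We replace the affine model by a fixed point argument in Shilnikov's cross coordinates \cite{Sh} and a sign change of a characteristic polynomial.

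Section~\ref{s:pre} contains the perturbation lemmas and reduces Theorem~\ref{t:main} to two propositions, which are proved in Sections~\ref{s:arc} and~\ref{s:close}. Section~\ref{s:cycle} treats heterodimensional cycles and is not needed for Theorem~\ref{t:main}.

\section{Preliminaries and Strategies}\label{s:pre}

\subsection{Local perturbations}

Balls in $M$ are taken in the charts of a fixed finite atlas. We freely use two standard operations, each arbitrarily $C^1$-small and supported in an arbitrarily small ball. The first makes a diffeomorphism linear in a chart near a fixed point, by cutting off the nonlinear part. The second slightly changes the derivative at a point without changing the image of that point. Our main tool is of the same kind.

\begin{lemm}\label{l:move}
Let $\alpha,\beta$ be curves in $\R^d$ defined near $t_0$, let $r>0$ and $0<\varepsilon<1/5$. Suppose that
\[
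|\beta(t_0)-\alpha(t_0)|<\varepsilon r,\qquad |\beta'(t_0)-\alpha'(t_0)|<\varepsilon|\alpha'(t_0)|.
\]
Then there is a diffeomorphism $\psi$, supported in the ball of radius $r$ centered at $\alpha(t_0)$, such that $\|D\psi-I\|\le5\varepsilon$ and $\psi\circ\alpha=\beta$ near $t_0$.
\end{lemm}

\begin{proof}
Put $a=\alpha(t_0)$, $v=\beta(t_0)-a$ and $\ell(x)=\langle x,\alpha'(t_0)\rangle/|\alpha'(t_0)|^2$. Near $a$ the function $\tau=(\ell\circ\alpha)^{-1}\circ\ell$ is defined, and it satisfies $\tau(\alpha(t))=t$ and $D\tau(a)=\ell$. Hence $h=(\beta-\alpha)\circ\tau-v$ satisfies $h(a)=0$, and $\|Dh\|<\varepsilon$ on a ball of some radius $\rho\le r$ centered at $a$. Take a bump function $\chi:\R^d\to[0,1]$ supported in the open unit ball, equal to $1$ near $0$, with $\|D\chi\|\le2$. Set
\[
\psi(x)=x+\chi\Big(\frac{x-a}{r}\Big)v+\chi\Big(\frac{x-a}{\rho}\Big)h(x).
\]
Then $\|D\psi-I\|\le2\varepsilon+2\varepsilon+\varepsilon<1$, so $\psi$ is a diffeomorphism, and $\psi\circ\alpha=\beta$ near $t_0$.
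\end{proof}

\begin{lemm}\label{l:glue}
Let $\psi_i\in\Diff(M)$ be supported in pairwise disjoint balls $B_i$, and suppose that $\psi_i\to\mathrm{id}$. Let $\psi$ be equal to $\psi_i$ on $B_i$ for $i\ge i_0$ and to the identity elsewhere. Then $\psi\in\Diff(M)$ for large $i_0$, and $\psi\to\mathrm{id}$ as $i_0\to\infty$.
\end{lemm}

\begin{proof}
As the supports are disjoint, the maps $\psi_j\circ\dots\circ\psi_{i_0}$ form a Cauchy sequence of $C^1$ maps. Its limit $\psi$ is at distance $\sup_{i\ge i_0}\mathrm{dist}_{C^1}(\psi_i,\mathrm{id})$ from the identity, and diffeomorphisms are open among $C^1$ maps.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\begin{defi}
We say that $f$ has a \emph{homoclinic arc} if it has a saddle fixed point $P$ such that
\begin{itemize}
\item $f$ is linear in a chart around $P$;
\item some arc has a forward iterate in the local stable manifold of $P$ and a backward iterate in the local unstable manifold of $P$.
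\end{itemize}
\end{defi}

\begin{prop}\label{p:arc}
If $\dim M\ge3$, then diffeomorphisms with a homoclinic arc are dense in some non-empty open set $\mathcal O\subset\Diff(M)$.
\end{prop}

\begin{prop}\label{p:close}
Every diffeomorphism with a homoclinic arc belongs to $\overline{\mathcal D}$.
\end{prop}

The two propositions give $\mathcal O\subset\overline{\mathcal D}$, which is Theorem~\ref{t:main}.

\section{Creation of homoclinic arcs}\label{s:arc}

We use the following classical facts.
\begin{itemize}
\item (Plykin \cite{Pl}, see \cite[Section 8.9]{Ro}.) There are a smooth orientation preserving diffeomorphism $h$ of $\R^2$ and a compact disc with holes $D$ such that $h(D)\subset\operatorname{int}D$ and $\Lambda_0=\bigcap_{n\ge0}h^n(D)$ is a mixing hyperbolic attractor of saddle type. It contains the unstable curves of its points, and their stable curves cover $D$. Replacing $h$ by an iterate, we have a fixed point $P_0\in\Lambda_0$.
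\item (See \cite{PT,Ro}.) A hyperbolic basic set has a conjugate continuation under $C^1$-small perturbations. Compact pieces of its stable and unstable manifolds depend continuously, in the $C^1$ topology, on the base point and on the diffeomorphism. If the set is mixing, the stable manifold of each of its fixed points meets it in a dense subset.
\item (Disc theorem, see \cite[Chapter 8]{Hi}.) Two smooth embeddings of a closed disc in a connected manifold differ by a compactly supported diffeomorphism, provided that they have the same orientation when the codimension is zero.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{p:arc}]
\underline{STEP 1} (The model.) Let $d=\dim M$. Take a compactly supported diffeomorphism $F$ of $\R^2\times\R^{d-2}$ which equals $(x,y)\mapsto(h(x),2y)$ on a large ball. Then $\Lambda=\Lambda_0\times\{0\}$ is a mixing basic set with one dimensional stable manifolds. It contains the fixed point $P=(P_0,0)$ and lies in the interior of
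\[
K=h(D)\times\{|y|\le2\}.
\]
Let $\Delta\subset W^u(P)$ be a small $(d-1)$-disc around a point $(P_0,y_0)$ with $|y_0|=3$. It is disjoint from $K$, and $F^{-j}(\Delta)\subset\operatorname{int}K$ for $j\ge1$.

Pick $z_0\in\operatorname{int}D\setminus h(D)$, and a small ball $V$ around $z=(z_0,0)$ whose closure misses $K$. We have $z\in W^s(p(0))$, where $s\mapsto p(s)\in\Lambda$ parametrizes a short unstable curve of $h$. Choose coordinates $(t,u)$ in $\R^2$, centered at $z_0$, in which the stable curve through $z_0$ is $u=0$. For small $s$, the manifold $W^s(p(s))$ contains a curve $t\mapsto(t,u_s(t),0)$ near $z$, with $u_0=0$. These curves are pairwise disjoint and depend continuously on $s$, so we may assume that $u_s$ has the sign of $s$.

The complement of $K$ is connected because $d\ge3$. So there is a diffeomorphism $\phi$, compactly supported in this complement, which maps $\Delta$ onto a neighbourhood of $z$ in the hypersurface $u=t^2$. Put $f_0=\phi\circ F$, and regard it as a diffeomorphism of $M$ supported in a chart. It agrees with $F$ near $F^{-1}(K)=D\times\{|y|\le1\}$. Thus $\Lambda$ and the above stable curves are unchanged, and $W^u(P)$ now contains a piece of $\{u=t^2\}$ around $z$.

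\medskip
\underline{STEP 2} (A robust tangency.) Fix a small $\delta>0$, and then $s_0>0$ such that $|u_s(t)|<\delta^2$ for $|s|\le s_0$ and $|t|\le\delta$. For $f$ in a small open neighbourhood $\mathcal O$ of $f_0$, denote the continuations by $\Lambda_f$, $P_f$ and $p_f(s)$. Inside $V$ we have:
\begin{itemize}
\item a graph $\Sigma=\{u=\varphi(t,y),\ |t|,|y|\le\delta\}\subset W^u(P_f)$, with $\varphi$ close to $t^2$;
\item curves $\gamma_s(t)=(t,\tilde u_s(t),y_s(t))$ in $W^s(p_f(s))$, for $|t|\le\delta$ and $|s|\le s_0$, close to $(t,u_s(t),0)$ and continuous in $s$.
\end{itemize}
For all $j\ge1$, the sets $f^{-j}(\Sigma)$ and the curves $f^j\circ\gamma_s$ lie in $\operatorname{int}K$. Indeed, this holds for $f_0$, and all but a bounded number of these iterates stay close to $\Lambda_f$.

The function $H_s(t)=\tilde u_s(t)-\varphi(t,y_s(t))$ is uniformly close to $u_s(t)-t^2$. Hence, if $\mathcal O$ is small,
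\[
H_s(\pm\delta)<0\ \text{ for all }s,\qquad \max_t H_{-s_0}(t)<0<\max_t H_{s_0}(t).
\]
So $\max_tH_s(t)=0$ for some $s$, and this maximum is attained at an interior point $t_0$. Then $H_s(t_0)=H_s'(t_0)=0$. This means that the curve
\[
\alpha(t)=\big(t,\varphi(t,y_s(t)),y_s(t)\big)\in\Sigma
\]
has the same position and velocity as $\gamma_s$ at $t_0$.

\medskip
\underline{STEP 3} (From the tangency to an arc.) It suffices to approximate those $f\in\mathcal O$ which are linear near $P_f$, since they are dense. Points of $W^s(P_f)\cap\Lambda_f$ accumulate on $p_f(s)$. Hence $W^s(P_f)$ contains curves $\beta$ arbitrarily $C^1$-close to $\gamma_s$, whose forward iterates again lie in $\operatorname{int}K$. Apply Lemma~\ref{l:move} in a fixed ball inside $V$. We obtain $\psi$, arbitrarily close to the identity and supported in $V$, with $\psi\circ\alpha=\beta$ near $t_0$.

Put $g=\psi\circ f$. As $V$ misses $K$, we have $g=f$ near $P_f$, and near $t_0$
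\[
g^j\circ\beta=f^j\circ\beta,\qquad g^{-j}\circ\beta=f^{-j}\circ\alpha\qquad(j\ge1).
\]
Thus a piece of $\beta$ is a homoclinic arc for $g$.
\end{proof}

\section{Closing all periods at once}\label{s:close}

\begin{proof}[Proof of Proposition~\ref{p:close}]
Choose coordinates and norms such that $f(x,y)=(Sx,Ey)$ on a product of two balls around $P$, where $S,E$ are linear and $\|S\|,\|E^{-1}\|\le\lambda<1$. By assumption there are $N\ge1$ and curves $a,b$ in these balls, defined on a compact interval around $0$, such that
\[
f^N(0,b(t))=(a(t),0),\qquad q:=(a(0),0)\ne P .
\]
For large $m$ define
\[
\beta_m(t)=\big(a(t),E^{-m}b(t)\big),\qquad \alpha_m=f^{m+N}\circ\beta_m .
\]
We have
\begin{equation}\label{e:pass}
f^j(\beta_m(t))=\big(S^ja(t),E^{j-m}b(t)\big)\qquad(0\le j\le m),
\end{equation}
and so $\alpha_m(t)=f^N(S^ma(t),b(t))$. Therefore both $\alpha_m$ and $\beta_m$ converge to the curve $(a,0)$ in the $C^1$ topology, and their uniform distance from it is $O(\lambda^m)$.

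Let $B_m$ be the ball of radius $m^{-3}$ centered at $\alpha_m(1/m)$. Since $a'(0)\ne0$, there is $c>0$ such that $|a(1/m)-a(1/m')|\ge cm^{-2}$ whenever $m'>m$ and $m$ is large. Thus the balls $B_m$ are pairwise disjoint for large $m$. As $m^3\lambda^m\to0$, Lemma~\ref{l:move} applies to $\alpha_m,\beta_m$ in $B_m$ with $\varepsilon=\varepsilon_m\to0$. By Lemma~\ref{l:glue}, for large $m_0$ there is a diffeomorphism $\psi$, as close to the identity as we wish and equal to it outside $\bigcup_{m\ge m_0}B_m$, such that
\[
\psi\circ\alpha_m=\beta_m\ \text{ near }t=1/m,\qquad\text{for every }m\ge m_0 .
\]

It remains to see that the intermediate iterates are not disturbed. The point $q$ is isolated in the compact set $\Gamma=\{P\}\cup\orb(q)$. Take a closed ball $V$ around $q$ which meets $\Gamma$ only at $q$. Let $0<j<m+N$. By \eqref{e:pass}, the point $f^j(\beta_m(1/m))$ is close to $f^j(q)$ if $j\le m/2$, and close to $f^{j-m-N}(q)$ otherwise, with an error which tends to $0$ uniformly in $j$. So if $m_0$ is large, these points lie outside $V$ for all $m\ge m_0$, while $\beta_m(1/m)\in B_m\subset V$.

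Put $g=\psi\circ f$. For $m\ge m_0$ and $t$ near $1/m$, the point $g^j(\beta_m(t))$ equals $f^j(\beta_m(t))$ and lies outside $V$ for $0<j<m+N$. Moreover,
\[
g^{m+N}(\beta_m(t))=\psi(\alpha_m(t))=\beta_m(t)\in V .
\]
Hence $\Per_{m+N}(g)$ contains an arc for every $m\ge m_0$, that is, $g\in\mathcal D$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{rema}\label{r:hyp}
After shortening the periodic arcs, each lies in its own ball, and this ball meets no other iterate of any of the arcs. The same will be true in Section~\ref{s:cycle}. Given $(a_n)$, choose $a_n$ points on the arc of period $n$. Compose $g$ with a diffeomorphism, supported in the ball of this arc, which fixes these points and has derivative $\kappa_nI$ at each of them. This multiplies the derivative of $g^n$ there by $\kappa_n$, so the points become hyperbolic for all but finitely many values of $\kappa_n$. Letting $\kappa_n\to1$ and using Lemma~\ref{l:glue}, we approximate $g$ by diffeomorphisms with at least $a_n$ hyperbolic points of period $n$ for every large $n$.
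\end{rema}

\section{Heterodimensional cycles}\label{s:cycle}

\subsection{Proof of Theorem~\ref{t:cycle}}

We look for periodic orbits which go round the cycle twice. This makes the weak eigenvalue positive, whether or not the cycle preserves the central orientation. Accordingly, the index $i$ runs over $\Z/4\Z$, and the data of the cycle depend only on its parity.

\medskip
\underline{STEP 1} (Setting.) Take $Q_1\in W^u(P_1)\cap W^{ss}(P_2)$ and $Q_2\in W^u(P_2)\cap W^s(P_1)$, and put
\[
\Gamma=\{P_1,P_2\}\cup\orb(Q_1)\cup\orb(Q_2).
\]
Fix disjoint closed balls around $Q_1$ and $Q_2$ containing no other point of $\Gamma$, and make $f$ linear near $P_1$ and $P_2$. This moves compact pieces of the invariant manifolds arbitrarily little, so small translations inside the two balls restore both connections. We keep the same notation.

We now have cubes around the $P_i$, with coordinates $(x,w)\in\R\times\R^2$, on which $f$ equals $L_i=\mathrm{diag}(s_i,c_i,u_i)$. Put $A_i=\mathrm{diag}(c_i,u_i)$. Replace $Q_i$ by a backward iterate $(0,q_i)$ in the open cube of $P_i$. Some iterate $T_i=f^{\tau_i}$ maps it to a point $(p_{i+1},0)$ in the open cube of $P_{i+1}$; for $i=1$ this is the strong stable hypothesis. Note that $q_2$ lies on the eigenline of $u_2$. After slightly changing the derivative at one point of each connection, the lower right entry $e_i$ and the lower right $2\times2$ minor $\Delta_i$ of $DT_i(Q_i)$ are non-zero.

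Since $\Delta_i\ne0$, the implicit function theorem gives $C^1$ maps $X_i,W_i$, defined for $\xi=(x,w)$ near $0$, with
\[
T_i\big(x,W_i(\xi)\big)=\big(X_i(\xi),w\big),\qquad X_i(0)=p_{i+1},\quad W_i(0)=q_i .
\]

\medskip
\underline{STEP 2} (An orbit of each large period $n$.) Define $\theta\in(0,1/2)$ by $c_1^{1-2\theta}c_2^{2\theta}=1$. Let $k_2=k_4=k=\lfloor\theta n-\sqrt n\rfloor$, and determine $k_1,k_3$ by
\[
\sum_{i=1}^4(k_i+\tau_i)=n,\qquad k_3-k_1\in\{1,2\}.
\]
All the $k_i$ tend to infinity with $n$. The number $\rho=\prod_ic_i^{k_i}$ satisfies
\begin{equation}\label{e:rho}
\log\rho=2\sqrt n\,\log(c_1/c_2)+O(1).
\end{equation}
In particular $c_1^{-k_1}=O(\rho^{-1/2}c_2^k)=o(c_2^k)$.

Consider the map which sends $(\xi_i)=(x_i,w_i)_{i\in\Z/4\Z}$ to
\[
\bar\xi_i=\Big(s_i^{k_i}X_{i-1}(\xi_{i-1}),\ A_{i+1}^{-k_{i+1}}W_{i+1}(\xi_{i+1})\Big).
\]
Since $W_2(\xi)=q_2+O(|\xi|)$ and $A_2^{-k}q_2=u_2^{-k}q_2$, there is a constant $C$, independent of $n$, such that on a fixed neighbourhood of $0$
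\begin{align*}
|\bar\xi_i|&\le C\big(|s_2|^k+c_1^{-k_1}\big)=o(c_2^k)&&(i\text{ even}),\\
|\bar\xi_i|&\le C\big(|s_1|^{k_1}+|u_2|^{-k}+c_2^{-k}|\xi_{i+1}|\big)&&(i\text{ odd}).
\end{align*}
Fix a small $\delta<1/(2C)$. For large $n$ the set
\[
\{\,|\xi_1|,|\xi_3|\le\delta,\ \ |\xi_2|,|\xi_4|\le\delta^2c_2^k\,\}
\]
is mapped into itself, so Brouwer's theorem gives a fixed point. By the same two estimates, this point tends to $0$ as $n\to\infty$. The fixed point equation says that
\[
\big(X_{i-1}(\xi_{i-1}),w_{i-1}\big)\ \overset{L_i^{k_i}}{\longmapsto}\ \big(x_i,W_i(\xi_i)\big)\ \overset{T_i}{\longmapsto}\ \big(X_i(\xi_i),w_i\big).
\]
The first two of these points converge to $(p_i,0)$ and $(0,q_i)$. The absolute value of each coordinate is monotone under $L_i$. So the passage between them stays in the cube, and its $j$-th point is $L_i^j(p_i,0)+L_i^{j-k_i}(0,q_i)+o(1)$, uniformly in $j$.

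We have thus found a periodic orbit $O_n$ of $f$ which follows $\Gamma$ twice in $n$ iterates, with an error tending to $0$. During this time it visits a small ball around $Q_1$ exactly twice. The two return times differ because $k_1\ne k_3$, so the least period is $n$.

\medskip
\underline{STEP 3} (A weak positive eigenvalue.) At a point of $O_n$, the derivative of $f^n$ is
\[
G=D_4L_4^{k_4}D_3L_3^{k_3}D_2L_2^{k_2}D_1L_1^{k_1},\qquad D_i\to DT_i(Q_i).
\]
Put $U=\prod_iu_i^{k_i}$. By \eqref{e:eig}, the matrices $L_i^{k_i}/u_i^{k_i}$ converge to the projection on the last axis. Likewise, $\wedge^2L_i^{k_i}/(c_iu_i)^{k_i}$ converges to the projection on the wedge of the last two axes. Therefore
\[
\frac{\operatorname{tr}G}{U}\to(e_1e_2)^2,\qquad
\frac{\operatorname{tr}\wedge^2G}{U\rho}\to(\Delta_1\Delta_2)^2,\qquad
\frac{\det G}{U\rho^2}\to0,\qquad\frac{\rho}{U}\to0 .
\]
For each fixed $t$ this gives
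\[
\frac{\det(\rho tI-G)}{U\rho^2}\ \longrightarrow\ (\Delta_1\Delta_2)^2\,t-(e_1e_2)^2\,t^2 .
\]
The limit is positive for small $t>0$ and negative for large $t$. So $G$ has an eigenvalue $\nu_n>0$ with $\nu_n/\rho$ bounded away from $0$ and $\infty$. By \eqref{e:rho}, $\nu_n^{1/n}\to1$.

\medskip
\underline{STEP 4} (Periodic arcs.) The orbits $O_n$ accumulate only on $\Gamma$, and are disjoint from it. Hence all the points of all the $O_n$ are centers of pairwise disjoint balls. Let $v$ be an eigenvector for $\nu_n$, based at $z\in O_n$. The vectors $v_j=\nu_n^{-j/n}Df^j(z)v$ depend only on $j$ modulo $n$. Choose curves $\gamma_j$, $j\in\Z/n\Z$, with $\gamma_j(0)=f^j(z)$ and $\gamma_j'(0)=v_j$.

At $t=0$ the curves $f\circ\gamma_{j-1}$ and $\gamma_j$ have the same position, and their velocities differ by the factor $\nu_n^{-1/n}$, which tends to $1$. Lemma~\ref{l:move} therefore applies in each of our balls, however small, with $\varepsilon\to0$ as $n\to\infty$. By Lemma~\ref{l:glue} there is $\psi$, arbitrarily close to the identity, such that $g=\psi\circ f$ satisfies $g\circ\gamma_{j-1}=\gamma_j$ near $0$, for all large $n$ and all $j$. Then $\gamma_0(t)\in\Per_n(g)$ for small $t$, and $g\in\mathcal D$. \qed

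\subsection{Homoclinic classes and robustly transitive systems}

For completeness we deduce Theorems 4 and 2 of \cite{LS}, by the argument of that paper. It relies on two published results, which we use nowhere else.
\begin{itemize}
\item (Connecting lemma \cite{Ha}; for this form see \cite[Lemma 2.8]{ABCDW}.) If two hyperbolic fixed points $P_1,P_2$ lie in a compact transitive invariant set, then an arbitrarily $C^1$-small perturbation makes $W^u(P_2)$ meet $W^s(P_1)$.
\item (\cite[Theorem 1.3]{BDU}.) Let $\dim M=3$. Let $\mathcal T\subset\Diff(M)$ be the open set of robustly transitive diffeomorphisms having a partially hyperbolic splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles whose orientations are preserved. For a dense subset of $\mathcal T$, either all strong stable leaves or all strong unstable leaves are dense in $M$.
\end{itemize}

\begin{coro}\label{c:ph}
Let $\dim M=3$, and let $f$ have hyperbolic fixed points $P_1$ and $P_2$ of unstable dimensions $2$ and $1$.
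\begin{itemize}
\item[(i)] If \eqref{e:eig} holds, $P_2$ lies in the homoclinic class of $P_1$, and $W^u(P_1)$ meets $W^{ss}(P_2)$ transversally, then $f\in\overline{\mathcal D}$.
\item[(ii)] If $f\in\mathcal T$, then $\mathcal D$ is dense in a neighbourhood of $f$.
\end{itemize}
\end{coro}

\begin{proof}
(i) Homoclinic classes are transitive, so the connecting lemma makes $W^u(P_2)$ meet $W^s(P_1)$. Condition \eqref{e:eig} and the transverse intersection persist, and Theorem~\ref{t:cycle} applies.

(ii) The hypotheses are open and imply \eqref{e:eig}. So it suffices to treat those $f$ for which one of the strong foliations has only dense leaves. Since $\mathcal D$ is invariant under $g\mapsto g^{-1}$, we may assume that it is the strong stable one, exchanging $P_1$ and $P_2$ if necessary. Then $W^{ss}(P_2)$ crosses the local unstable disc of $P_1$ transversally. We conclude as in (i), with $M$ as the transitive set.
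\end{proof}

\end{document}
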